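\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Closed walks and deformed Fourier models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica and Bichon that the main character of a generic deformed Fourier model is asymptotically free Poisson. The proof does not require knowing the underlying quantum group. We solve directly the linear equations for the fixed vectors of the model, in terms of closed walks on a complete bipartite graph, and then we count trees.
\end{abstract}

\maketitle

\section*{Introduction}

A complex Hadamard matrix gives rise to a quantum permutation group $G$, the smallest one through which a certain explicit matrix model factorizes. A basic invariant of $G$ is the law of its main character $\chi$. The moments of $\chi$ are dimensions of spaces of fixed vectors, and they also play the role of return counts for the random walk on the dual of $G$.

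Banica and Bichon \cite{bb2} studied this law for the quantum group $G_Q$ of the Di\c t\u a matrix $F_X\otimes_QF_Y$, where $X,Y$ are finite abelian groups and $Q\in\mathbb T^{X\times Y}$. They proved that it is asymptotically free Poisson when $Q$ is generic. We know of three approaches to these matrices:
\begin{enumerate}
\item Hopf algebras. In \cite{bb2} the model is factorized through a free wreath product, and then through a crossed coproduct. The discrete group which appears is computed, the factorization is shown to be minimal by means of exact sequences of Hopf algebras, and the moments are obtained inside the group. The account in \cite{ba2} follows this route, and \cite{bic} extends it to some non-generic parameters.

\item Truncated integrals. In \cite{ba1} the same moments are found as limits of moments for convolution powers of a trace. Here $Q$ is a formal variable which is integrated out, so the model is the whole family rather than a given generic fiber.

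\item Subfactors. Burstein \cite{bu1} showed that the associated subfactors are of Bisch--Haagerup type, which reduces their principal graphs to the computation of a group of outer automorphisms.
\end{enumerate}

Our point is that the fixed vectors can simply be written down. With $\pi_t$ the free Poisson law of parameter $t$, and $D_r$ the push-forward under $x\mapsto rx$, this leads to a short proof of the following statement:

\medskip

\noindent {\bf Theorem.} {\em Let $|X|=M$, $|Y|=N$, and let $Q$ be generic. For every $p\geq1$,
$$\int_{G_Q}\chi^p=\left(1+O\left(\frac{1}{M+N}\right)\right)\frac{N^p}{M}\int x^p\,d\pi_{M/N}(x)$$
with a constant depending only on $p$. In particular, for $M=\alpha K$, $N=\beta K$, $K\to\infty$,
$$law(\chi)\simeq\left(1-\frac{1}{\alpha K}\right)\delta_0+\frac{1}{\alpha K}D_{\beta K}(\pi_{\alpha/\beta})$$
in the sense that, for each $p$, the ratio of the $p$-th moments tends to $1$.}

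\medskip

The second assertion is the main theorem of \cite{bb2}. The formula printed there looks different because of a slip in normalization, explained after Theorem 3.3 below. The moment asymptotics and the density are the same as ours.

The idea is as follows. After a Fourier transform, the fixed vectors become the functions $f$ on closed walks between $X$ and $Y$ such that $f$ is $Y$-invariant and $f/\omega$ is $X$-invariant, where $\omega$ is the alternating product of the entries of $Q$ along the walk. Multiplying these relations over an orbit shows that $\omega$ is a root of unity wherever $f\neq0$. For generic $Q$ this determines the fixed vectors. The argument replaces sections 3 and 4 of \cite{bb2}, along with the proof of Proposition 5.1 there. The structure theorem for $G_Q$ is neither used nor reproved. Beyond the definitions, we only quote the existence of the Haar functional and the formula for the moments of $\pi_t$.

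Several ingredients are known, and their proofs are included for completeness. Proposition 1.3 is from \cite{bb1}, the change of basis in Lemma 2.1 is essentially the one in \cite[Lemma 3.9]{bb2}, and section 3 is the tree count of Wigner \cite{wig}, in the bipartite form used for the Marchenko--Pastur law \cite[Chapter 3]{bsi}. Invariant functions on loops of a bipartite graph are familiar in subfactor theory \cite{bu2}, and our product over an orbit is related to \cite[Proposition 5.2]{ba1}, where a translation condition on multisets is solved by using characters. What we have not seen elsewhere is the direct computation in Proposition 2.3 and Theorem 2.4.

There are three sections: in 1 we reduce the problem to linear algebra, in 2 we find the fixed vectors, and in 3 we count them.

\section{Matrix models}

Let $X,Y$ be finite abelian groups, of orders $M,N$, and put $Z=X\times Y$. Their Fourier matrices will be denoted $F=F_X$ and $L=F_Y$. Thus $F_{ik}\in\mathbb T$ is symmetric, is a character in each variable, and satisfies $\sum_kF_{ik}=M\delta_{i0}$, and similarly for $L$.

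A square matrix over a $*$-algebra is magic if each of its rows and columns consists of pairwise orthogonal projections with sum $1$. The entries of the universal magic matrix $u$ indexed by $Z$ generate the Hopf $*$-algebra of the quantum permutation group $S_Z^+$ of Wang \cite{wan}, whose structure maps are:
$$\Delta(u_{mn})=\sum_su_{ms}\otimes u_{sn},\qquad\varepsilon(u_{mn})=\delta_{mn},\qquad S(u_{mn})=u_{nm}$$
We only integrate polynomials in the $u_{mn}$, so $C^*$-completions play no role.

For $Q\in\mathbb T^{X\times Y}$, the Di\c t\u a matrix $H_{ia,kc}=Q_{ic}F_{ik}L_{ac}$ has unimodular entries and orthogonal rows \cite{dit}. The entrywise quotients of rows $H_{ia}/H_{jb}$ therefore form an orthogonal basis of $\mathbb C^Z$ when either $ia$ or $jb$ is fixed. Hence the rank one projections $W_{ia,jb}$ onto these vectors form a magic matrix. Explicitly:
\begin{equation}\label{model}
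(W_{ia,jb})_{kc,ld}=\frac{1}{MN}\cdot\frac{Q_{ic}Q_{jd}}{Q_{id}Q_{jc}}\,F_{i-j,k-l}\,L_{a-b,c-d}
\end{equation}

The objects of \cite{bb2} can now be introduced:

\begin{definition}
The quantum group $G_Q$ is given by the Hopf image of the representation $u_{ia,jb}\mapsto W_{ia,jb}$, that is, by the quotient of the Hopf $*$-algebra of $S_Z^+$ by the largest Hopf $*$-ideal contained in the kernel. We keep the notation $u$ in this quotient, and set $\chi=Tr(u)$.
\end{definition}

The law of $\chi$ is taken with respect to the Haar functional $\int=\int_{G_Q}$, the unique state satisfying $(id\otimes\int)\Delta=\int(\cdot)1$. See \cite{wor}. The assumption on $Q$ is that of \cite[Definition 4.3]{bb2}:

\begin{definition}
The matrix $Q$ is generic if $Q_{i0}=Q_{0c}=1$ for all $i,c$, and if a relation $\prod_{i\neq0,c\neq0}Q_{ic}^{n_{ic}}=1$ with integer exponents holds only when all the exponents are zero.
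\end{definition}

For a square matrix $v$ over a unital algebra, $v^{\otimes p}$ is the matrix with entries $v_{m_1n_1}\ldots v_{m_pn_p}$, and $Fix(v)$ is the space of scalar vectors $\xi$ such that $\sum_nv_{mn}\xi_n=\xi_m1$ for all $m$. The following fact, from \cite{bb1}, is all that we need about $G_Q$:

\begin{proposition}
For every $p\geq1$ we have $\int\chi^p=\dim Fix(W^{\otimes p})$.
\end{proposition}

\begin{proof}
Put $v=u^{\otimes p}$. This matrix is unitary, and we have $\Delta(v_{mn})=\sum_sv_{ms}\otimes v_{sn}$, $\varepsilon(v_{mn})=\delta_{mn}$ and $S(v_{mn})=v_{nm}^*$. By invariance of $\int$, the columns of $P=(\int v_{mn})$ lie in $Fix(v)$. Since $P$ acts as the identity on $Fix(v)$, we get $\int\chi^p=Tr(P)=\dim Fix(v)$.

Applying the representation gives $Fix(v)\subset Fix(W^{\otimes p})$. Conversely, for $\xi\in Fix(W^{\otimes p})$ the elements $z_m=\sum_nv_{mn}\xi_n-\xi_m1$ are in the kernel of the representation, and satisfy:
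$$\Delta(z_m)=z_m\otimes1+\sum_nv_{mn}\otimes z_n,\qquad\varepsilon(z_m)=0,\qquad S(z_m)=-\sum_nv_{nm}^*z_n$$
As $\Delta,\varepsilon,S$ commute with $*$, these elements generate a Hopf $*$-ideal contained in the kernel. By Definition 1.1 this ideal is zero, so $\xi\in Fix(v)$.
\end{proof}

\section{Fixed vectors}

We regard $W$ as an operator on $\mathbb C^Z\otimes\mathbb C^Z$, via $W(e_{jb}\otimes y)=\sum_{ia}e_{ia}\otimes W_{ia,jb}\,y$. In leg notation we then have $W^{\otimes p}=W_{1,p+1}\ldots W_{p,p+1}$, and $\xi\in(\mathbb C^Z)^{\otimes p}$ is fixed exactly when $W^{\otimes p}(\xi\otimes y)=\xi\otimes y$ for all $y\in\mathbb C^Z$.

A partial Fourier transform on each leg makes $W$ a monomial matrix:

\begin{lemma}
In the bases $x_{jc}=\sum_bL_{bc}e_{jb}$ and $y_{kd}=\sum_lF_{kl}e_{ld}$ of $\mathbb C^Z$, we have:
$$W(x_{j,c-d}\otimes y_{kd})=\frac{Q_{j+k,c}\,Q_{jd}}{Q_{j+k,d}\,Q_{jc}}\;x_{j+k,c-d}\otimes y_{kc}$$
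\end{lemma}

\begin{proof}
Since $\sum_lF_{i-j,m-l}F_{kl}=M\delta_{i,j+k}F_{km}$, formula \eqref{model} gives:
$$W_{ia,jb}\,y_{kd}=\frac{\delta_{i,j+k}}{N}\sum_{s\in Y}\frac{Q_{is}Q_{jd}}{Q_{id}Q_{js}}\,L_{a-b,s-d}\,y_{ks}$$
Multiply by $L_{b,c-d}$ and sum over $b$. Since $\sum_bL_{b,c-d}L_{a-b,s-d}=N\delta_{sc}L_{a,c-d}$, only the term $s=c$ remains. Tensoring on the left with $e_{ia}$ and summing over $i,a$ finishes the proof.
\end{proof}

In order to iterate this formula, we fix $p\geq1$ and use the complete bipartite graph whose two sides are $X$ and $Y$:

\begin{definition}
A walk is a sequence $\gamma=(d_0,i_1,d_1,\ldots,i_p,d_p)$ with $i_r\in X$ and $d_r\in Y$.
\begin{enumerate}
\item It is closed if $d_0=d_p$, and balanced if in addition it crosses each edge equally often in the two directions.

\item Its weight is $\omega(\gamma)=\prod_{r=1}^pQ_{i_rd_{r-1}}/Q_{i_rd_r}$.

\item Its translates $\gamma+k$ and $\gamma+c$, for $k\in X$ and $c\in Y$, are obtained by adding $k$ to all the $i_r$, respectively $c$ to all the $d_r$.
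\end{enumerate}
\end{definition}

These translations define a free action of $X\times Y$ on the walks, which preserves the closed walks and the balanced walks. The next statement holds for arbitrary $Q$:

\begin{proposition}
$Fix(W^{\otimes p})$ is isomorphic to the space of functions $f$ on the closed walks such that $f$ is $Y$-invariant and $f/\omega$ is $X$-invariant.
\end{proposition}

\begin{proof}
For a walk $\gamma$, put $x_\gamma=x_{i_1,d_0-d_1}\otimes\ldots\otimes x_{i_p,d_{p-1}-d_p}$. Applying Lemma 2.1 to the legs $p,p-1,\ldots,1$ in turn, we obtain:
$$W^{\otimes p}(x_\gamma\otimes y_{kd_p})=\frac{\omega(\gamma+k)}{\omega(\gamma)}\;x_{\gamma+k}\otimes y_{kd_0}$$

We have $x_{\gamma+c}=x_\gamma$ for $c\in Y$, and for each $d\in Y$ the vectors $x_\gamma$ with $d_p=d$ form a basis of $(\mathbb C^Z)^{\otimes p}$. So the vectors $\xi$ of this space correspond to the $Y$-invariant functions $f$ on all walks, through the following formula, valid for every $d$:
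$$\xi=\sum_{\gamma\,:\,d_p=d}f(\gamma)x_\gamma$$

Now $\xi$ is fixed if and only if $W^{\otimes p}(\xi\otimes y_{kd})=\xi\otimes y_{kd}$ for all $k,d$. Comparing the coefficients of $x_{\gamma+k}$, this means that for all $\gamma$ and $k$:
$$\frac{f(\gamma)}{\omega(\gamma)}\,y_{kd_0}=\frac{f(\gamma+k)}{\omega(\gamma+k)}\,y_{kd_p}$$
On the walks with $d_0\neq d_p$ these equations say that $f$ vanishes, and on the closed walks they say that $f/\omega$ is $X$-invariant.
\end{proof}

For generic $Q$, the two invariance conditions are compatible only on balanced walks:

\begin{theorem}
If $Q$ is generic, then for every $p\geq1$:
$$\int\chi^p=\frac{1}{MN}\,\#\big\{\text{balanced walks }(d_0,i_1,d_1,\ldots,i_p,d_p)\big\}$$
\end{theorem}

\begin{proof}
Let $f$ be as in Proposition 2.3, and suppose that $f(\gamma)\neq0$. For $k\in X$ and $c\in Y$:
\begin{equation}\label{square}
\frac{\omega(\gamma+k+c)}{\omega(\gamma+c)}=\frac{f(\gamma+k+c)}{f(\gamma+c)}=\frac{f(\gamma+k)}{f(\gamma)}=\frac{\omega(\gamma+k)}{\omega(\gamma)}
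\end{equation}

The product of $\omega$ over the $Y$-orbit of any walk is $1$, since its numerator and denominator both equal $\prod_r\prod_{d\in Y}Q_{i_rd}$. The product over the $X$-orbit of a closed walk is also $1$, since it telescopes to $\prod_{i\in X}Q_{id_0}/Q_{id_p}$. Multiplying \eqref{square} over all pairs $(k,c)$ therefore gives:
$$\omega(\gamma)^{MN}=1$$

Write $\omega(\gamma)=\prod_{i,c}Q_{ic}^{n_{ic}}$, where $n_{ic}$ is the number of steps $c\to i$ of $\gamma$ minus the number of steps $i\to c$. By genericity, $n_{ic}=0$ whenever $i\neq0$ and $c\neq0$. A closed walk enters each vertex as often as it leaves it, so the rows and columns of $(n_{ic})$ sum to zero, and the remaining entries vanish as well. Thus $\gamma$ is balanced.

Since $\omega=1$ on balanced walks, the space in Proposition 2.3 consists precisely of the $X\times Y$-invariant functions supported on the balanced walks. Each orbit has $MN$ elements, and Proposition 1.3 gives the formula.
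\end{proof}

This is the moment formula of \cite[Proposition 5.1]{bb2}. For instance $\int\chi=1$. At $p=2$ a closed walk is balanced when $i_1=i_2$ or $d_0=d_1$, so that $\int\chi^2=M+N-1$.

\section{Asymptotic laws}

It remains to count the balanced walks. Let $\mathcal T_p$ be the set of rooted plane trees with $p$ edges, that is, of rooted trees in which the children of each vertex are ordered. We write $odd(T)$ and $even(T)$ for the numbers of vertices at odd and even distance from the root.

The leading term comes from the walks which go around a tree:

\begin{lemma}
If $Q$ is generic and $p\geq1$, then, with a constant depending only on $p$:
$$\int\chi^p=\sum_{T\in\mathcal T_p}M^{odd(T)-1}N^{even(T)-1}+O\big((M+N)^{p-2}\big)$$
\end{lemma}

\begin{proof}
The shape of a walk is the pair of partitions recording the coincidences among $i_1,\ldots,i_p$ and among $d_0,\ldots,d_p$. The set of such pairs depends only on $p$, and being balanced is a property of the shape. A shape with $r$ vertices on the $X$ side and $s$ on the $Y$ side is realized by $M(M-1)\ldots(M-r+1)\cdot N(N-1)\ldots(N-s+1)$ walks. So each balanced shape contributes to the formula in Theorem 2.4 a polynomial in $M,N$, equal to $M^{r-1}N^{s-1}$ plus terms of lower degree.

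A balanced walk has $2p$ steps and uses each of its edges at least twice, so it traces a connected graph with at most $p$ edges. Hence $r+s\leq p+1$, with equality exactly when this graph is a tree with $p$ edges, each crossed once in each direction. In that case, root the tree at $d_0$ and order the children of each vertex by time of first visit. The walk cannot re-enter a subtree after leaving it, so it is the depth-first traversal of this plane tree. Conversely, the depth-first traversal of any $T\in\mathcal T_p$ is balanced. Thus the balanced shapes with $r+s=p+1$ correspond bijectively to $\mathcal T_p$, with $r=odd(T)$ and $s=even(T)$. Their leading terms give the sum in the statement, and all other terms have degree at most $p-2$.
\end{proof}

The free Poisson law of parameter $t>0$ is $\pi_t=\max(1-t,0)\delta_0+\varphi_t(x)dx$, where
$$\varphi_t(x)=\frac{\sqrt{4t-(x-1-t)^2}}{2\pi x}$$
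on the interval where the radicand is positive. Its $p$-th moment is $m_p=\sum_{\sigma\in NC(p)}t^{|\sigma|}$, where $\sigma$ ranges over the noncrossing partitions of $\{1,\ldots,p\}$ and $|\sigma|$ is the number of blocks \cite[Lecture 12]{nsp}. The classical translation into trees goes as follows:

\begin{lemma}
For every $p\geq0$ we have $m_p=\sum_{T\in\mathcal T_p}t^{odd(T)}$.
\end{lemma}

\begin{proof}
Put $a_p=\sum_{T\in\mathcal T_p}t^{odd(T)}$ and $b_p=\sum_{T\in\mathcal T_p}t^{even(T)}$, so that $a_0=1$ and $b_0=t$. For $p\geq1$, cutting the edge from the root to its first child gives $a_p=\sum_{k+l=p-1}b_ka_l$ and $b_p=\sum_{k+l=p-1}a_kb_l$. Hence $a_p=b_p$ for $p\geq1$, and:
$$a_p=ta_{p-1}+\sum_{k=1}^{p-1}a_ka_{p-1-k}$$

The numbers $m_p$ obey the same recursion, with $m_0=1$. Indeed, the partitions having $\{p\}$ as a block contribute $tm_{p-1}$. Those in which the predecessor of $p$ in its block is $k$ correspond to the pairs of noncrossing partitions of $\{1,\ldots,k\}$ and $\{k+1,\ldots,p-1\}$, and contribute $m_km_{p-1-k}$.
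\end{proof}

The two lemmas combine into the result announced in the introduction:

\begin{theorem}
If $Q$ is generic and $p\geq1$, then
$$\int\chi^p=\left(1+O\left(\frac{1}{M+N}\right)\right)\frac{N^p}{M}\int x^p\,d\pi_{M/N}(x)$$
with a constant depending only on $p$. In particular, for $M=\alpha K$, $N=\beta K$, $K\to\infty$, each moment of $\chi$ is asymptotically equivalent to the corresponding moment of:
$$\mu_K=\left(1-\frac{1}{\alpha K}\right)\delta_0+\frac{1}{\alpha K}D_{\beta K}(\pi_{\alpha/\beta})$$
\end{theorem}

\begin{proof}
Put $t=M/N$. Since $odd(T)+even(T)=p+1$, the sum in Lemma 3.1 equals $\frac{N^p}{M}\sum_Tt^{odd(T)}$, which is $\frac{N^p}{M}m_p$ by Lemma 3.2. This sum is at least $\max(M,N)^{p-1}$, as one sees by taking for $T$ a star, rooted at its center or at a leaf. The relative error is therefore $O(1/(M+N))$. Finally, $\frac{N^p}{M}m_p$ is the $p$-th moment of $\mu_K$.
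\end{proof}

Let us compare this with the statements in \cite{bb2}. The $p$-th moment of $\mu_K$ is
$$K^{p-1}\sum_{\sigma\in NC(p)}\alpha^{|\sigma|-1}\beta^{p-|\sigma|}$$
as in Lemma 5.3 there. Away from $0$, the density of $\mu_K$ is
$$\frac{1}{\alpha\beta K^2}\,\varphi_{\alpha/\beta}\left(\frac{x}{\beta K}\right)=\frac{1}{\alpha\beta K^2}\cdot\frac{\sqrt{4\alpha\beta K^2-(x-\alpha K-\beta K)^2}}{2\pi x}$$
as in Proposition 5.5 there. The main result, Theorem 5.4 there, is printed as:
$$law(\chi)=\left(1-\frac{1}{\alpha\beta K^2}\right)\delta_0+\frac{1}{\alpha\beta K^2}D_{\frac{1}{\beta K}}(\pi_{\alpha/\beta})$$
Its proof shows that the equality is meant asymptotically in moments, and that $D_{1/(\beta K)}(\pi_{\alpha/\beta})$ stands for the measure with density $\varphi_{\alpha/\beta}(x/(\beta K))$, which is not normalized. With this reading the right side agrees with $\mu_K$ away from $0$, and the mass at $0$ has only to be adjusted so that the total is $1$. The formula cannot be read with $D$ as a push-forward, since its first moment would then be $N^{-3}$, whereas $\int\chi=1$.

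As a final comment, the theorem also has a meaning at the level of measures. With $t=\alpha/\beta$, the probability measures $Nx\cdot law(\chi/N)(dx)$ on $[0,\infty)$ converge in moments to $t^{-1}x\,\pi_t(dx)$. The limit has compact support, so the convergence is also weak. It follows that for $0<a<b$, the probability that $\chi$ lies in $[aN,bN]$, multiplied by $M$, tends to $\pi_t([a,b])$.

\end{document}
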